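\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Cohomological rigidity of three-dimensional small covers]
{Cohomological rigidity of all three-dimensional small covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two small covers over arbitrary simple $3$-polytopes are homeomorphic if and only if their cohomology rings with $\Z_2$-coefficients are isomorphic. No assumption is made on the polytopes, the colorings or orientability. We cut the polytopes along belts of length three and four, show that a ring isomorphism matches the pieces and controls their gluing, and then construct a homeomorphism piece by piece. As a consequence, $3$-dimensional small covers are distinguished from one another by a single finite $2$-group quotient of the fundamental group.
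\end{abstract}

\maketitle

\section{Introduction}

Small covers were defined by Davis and Januszkiewicz \cite{dj}. They are the closed $n$-manifolds with a locally standard $\Z_2^n$-action whose quotient is a simple polytope $P$. Such a manifold is encoded by a coloring of the facets of $P$ by vectors of $\Z_2^n$, and its mod $2$ cohomology ring can be read off from this coloring. The \emph{cohomological rigidity problem} asks whether the ring determines the manifold. Masuda \cite{m} showed that it does not in dimension $25$, and Choi, Masuda and Suh \cite[Problem 4.6]{cms} asked for which polytopes it does.

In dimension three the answer is known to be positive for several families. Cao and L\"u \cite{cl} proved it for small covers over prisms; for cubes of any dimension see Kamishima and Masuda \cite{km}. Buchstaber, Erokhovets, Masuda, Panov and Park \cite{bempp}, building on work of Fan, Ma and Wang \cite{fmw1}, proved it over Pogorelov polytopes, that is, flag polytopes without $4$-belts. Erokhovets \cite{e1} treated the pullbacks from the linear model over ideal almost Pogorelov polytopes, and an extension of the Pogorelov case to almost Pogorelov polytopes was announced in \cite{fmw2}. For a recent result in dimension four see \cite{c}. A general $3$-polytope mixes these kinds of behavior. Its small covers may be reducible or non-orientable, may contain two-sided projective planes, and may have many hyperbolic and Seifert parts. Moreover, the cohomology ring no longer determines the polytope.

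In this paper we settle the problem in dimension three.

\begin{thm}[Cohomological rigidity]\label{RIGIDITY}
Let $M$ and $M'$ be small covers over any two simple $3$-polytopes. Then $M$ and $M'$ are homeomorphic if and only if $H^*(M;\Z_2)$ and $H^*(M';\Z_2)$ are isomorphic as graded rings.
\end{thm}

Less than the whole ring is needed. For a group $G$ put $G_2=G^2[G,G]$ and $G_3=G_2^2[G,G_2]$. If $G$ is finitely generated, then $G/G_3$ is a finite $2$-group of class at most two.

\begin{thm}[Rigidity from a finite quotient]\label{GROUP}
Let $M$ and $M'$ be $3$-dimensional small covers with fundamental groups $G$ and $G'$. If $G/G_3\cong G'/G'_3$, then $M$ and $M'$ are homeomorphic. In particular this holds if $G$ and $G'$ have isomorphic pro-$2$ or profinite completions.
\end{thm}

\begin{rem}
By Moise's theorem, ``homeomorphic'' may be replaced by ``diffeomorphic''. We do not claim that a given ring isomorphism is induced by a homeomorphism.
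\end{rem}

The proof draws on several earlier ideas. The decomposition of the polytope is a form of the canonical decomposition studied by Erokhovets \cite{e2}. The passage to the Tor algebra and the use of annihilators in it come from \cite{cps,fmw1,bempp}. Those arguments rest on the separable circuit condition of \cite{fmw1}, which fails for general polytopes. We replace it by Lemma~\ref{phase}, which applies to every simplicial $2$-sphere and is proved with winding numbers, in the spirit of \cite{mrss}. Cutting and regluing along rectangles is the sector method of \cite{cl}. The main new steps are the recovery of the whole decomposition from the ring and the control of the gluing along disconnected surfaces.

The paper is organized as follows. Section~\ref{theory} collects the facts on small covers that we use. Section~\ref{sectors} describes sectors and the decomposition into pieces. In Section~\ref{belts} we show that a ring isomorphism induces a bijection of belts, and in Section~\ref{matching} that it matches the pieces. Section~\ref{closing} extracts the gluing data from the cup product. In Section~\ref{homeo} we construct homeomorphisms between corresponding pieces. The two theorems are proved in Section~\ref{proofs}.

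\section{Theory of small covers}\label{theory}

All coefficients are in $\Z_2$ unless stated otherwise.

\subsection{Coloring and reconstruction}
We work with the simplicial $2$-sphere $K$ dual to $P$, with vertex set $[m]=\{1,\dots,m\}$. A \emph{coloring} assigns vectors $\lambda_i\in\Z_2^3$ to the vertices so that every triangular face receives a basis. The small cover is $M=P\times\Z_2^3/\!\sim$, where $(x,v)\sim(x,v+\lambda_i)$ for $x$ in the $i$th facet. The group $\Z_2^3$ acts on $M$ by \emph{translations}. A change of basis in $\Z_2^3$ does not change $M$. The \emph{rank} of a set of vertices is the rank of its colors.

A \emph{non-edge} is a pair $\nu=ij$ of distinct non-adjacent vertices. We write $N[i]$ for the set consisting of $i$ and its neighbors, and $N(\nu)$ for the set consisting of $i,j$ and their common neighbors. A \emph{belt} is an induced cycle of length at least four, and a \emph{square} is a belt of length four. A \emph{missing triangle} is a $3$-cycle which is not a face. A cycle bounds two closed discs, its \emph{sides}. It \emph{separates} two vertices, or the non-edge they form, if they are interior to different sides.

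\subsection{Ordinary cohomology and the cubic form}
For $J\subset[m]$ let $E(J)$ be the vector space with basis $e_i$, $i\in J$. Let $H(J)$ be the kernel of the map $\lambda:E(J)\to\Z_2^3$, $e_i\mapsto\lambda_i$. Its elements are the \emph{relations} on $J$. Put $E=E([m])$, $H=H([m])$ and $V=H^*$. Thus $V$ is the space of functions on the vertices modulo the \emph{linear} functions $\ell\circ\lambda$. Let $v_i\in V$ be the $i$th coordinate. By \cite{dj},
\[
H^*(M)=\Sym V/I,\qquad w_1(M)=v_1+\dots+v_m,
\]
where $I$ is generated by the squarefree monomials of the non-faces of $K$. By Wu's formula the ring determines $w_1$. Hence it determines the \emph{parity} of a relation, meaning the parity of its number of terms.

Let $\Gamma E$ be the divided power algebra, the graded dual of $\Z_2[v_1,\dots,v_m]$. Polynomials act on it by contraction, written $\circ$. A linear form $x$ acts as a derivation, with $x\circ X^{(k)}=x(X)X^{(k-1)}$. Note that $X\cdot X^{(2)}=X^{(3)}$. Discarding all monomials that contain some $e_i^{(k)}$ with $k\ge2$ gives a ring homomorphism $\Gamma E\to\Lambda E$, the \emph{squarefree part}. We identify $\Lambda E$ with the simplicial chains on $[m]$.

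The triple cup product is an element $F\in\Gamma^3H$, and by Poincar\'e duality it determines the ring. It is given by the localization formula
\begin{equation}\label{loc}
F(x,y,z)=\sum_\tau \frac{x_\tau y_\tau z_\tau}{\varepsilon_\tau}.
\end{equation}
Here $\tau$ runs over the triangular faces, $x_\tau$ is the linear form on $\Z_2^3$ with $x_\tau(\lambda_i)=x(i)$ for $i\in\tau$, and $\varepsilon_\tau$ is the product of the three forms dual to the colors of $\tau$.

The sum in \eqref{loc} makes sense for any mod $2$ cycle of triangles of rank three, and it is a constant because the poles cancel along each edge. So every such cycle has a \emph{form} in $\Gamma^3H$. The form is additive in the cycle, its squarefree part is the cycle itself, and it is annihilated by every monomial whose support lies in none of the triangles.

The relation $v_ix\circ F$ is supported on $N[i]$. For an edge $ij$, the relation $v_iv_j\circ F$ is the unique nonzero relation on the two faces at $ij$. Hence $xv_iv_j=0$ if and only if $x$ is linear on these four vertices.

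\subsection{Cycles of length three and four}
Let $C$ be a missing triangle or a square, with vertices $1,2,\dots$ in cyclic order and sides $D_1,D_2$. Abbreviate $e_1+e_3$ to $13$, and so on. Up to a symmetry of $C$ the possibilities are as follows; the last column defines $Q_C$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline $C$ & rank & basis of $H(C)$ & $Q_C$\\
\hline triangle & 3 & empty & \\
triangle & 2 & $X_C=123$ & $X_C^{(2)}$\\
square & 3 & one of $13$, $123$, $1234$ & \\
square of \emph{torus type} & 2 & $X=13,\ Y=24$ & $XY$\\
square of \emph{Klein type} & 2 & $X_1=123,\ X_2=134$ & $X_1^{(2)}+X_2^{(2)}$\\
\hline
\end{tabular}
\end{center}
In each case of rank two, $Q_C$ is the only element of $\Gamma^2H(C)$ whose squarefree part is the sum $\partial C$ of the edges of $C$.

\begin{lem}\label{split}
Let the colors of $C$ span a plane $W$, and let $g\notin W$. Close $D_a$ $(a=1,2)$ by a cone with apex $u$ of color $g$, and let $F_a$ be the resulting form. If $h_a\in E(D_a)$ and $\lambda(h_a)=g$, then
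\[
F_a=(h_a+e_u)Q_C+R_a,\qquad F=(h_1+h_2)Q_C+R_1+R_2,
\]
with $R_a\in\Gamma^3H(D_a)$.
\end{lem}

\begin{proof}
The element $v_u\circ F_a$ is annihilated by the $v_k$ with $k\notin C\cup\{u\}$. The nonzero linear form vanishing on $W$ expresses $v_u$ as a sum of such $v_k$. So $v_u\circ F_a\in\Gamma^2H(C)$, and its squarefree part shows that it is $Q_C$. This gives the first formula. The second follows from $F=F_1+F_2$.
\end{proof}

Let $\ell$ be the linear form with kernel $W$. Define $t_C\in V$ as the function equal to $\ell\circ\lambda$ on $D_1$ and to $0$ on $D_2$. Its kernel in $H$ is $H(D_1)+H(D_2)$, and $t_C\circ F=Q_C$ by the lemma. It can be represented by a function supported in the interior of either side. Hence $t_Ct_B=0$ whenever $B$ is also such a cycle of rank two and lies in a side of $C$; this includes $B=C$.

\subsection{The Tor algebra}\label{tor}
The linear functions form a regular sequence on the face ring $\Z_2[K]$. So its minimal free resolution reduces to that of $H^*(M)$ over $\Sym V$. There are isomorphisms of algebras
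\[
\A:=\Tor^{\Sym V}(H^*(M),\Z_2)\cong\Tor^{\Z_2[v_1,\dots,v_m]}(\Z_2[K],\Z_2)\cong\bigoplus_{J\subset[m]}\widetilde H^*(K_J),
\]
where $K_J$ is the full subcomplex on $J$; see \cite{cps} and \cite[Sections 3.2 and 4.5]{bp}. The summand $\widetilde H^p(K_J)$ has homological degree $|J|-p-1$ and internal degree $|J|$. The product of classes on $J_1$ and $J_2$ is zero if these sets meet. Otherwise it is the restriction of their join to $K_{J_1\cup J_2}\subset K_{J_1}*K_{J_2}$. The bigraded algebra $\A$ depends only on the ring $H^*(M)$, but its $\Z^m$-grading by the sets $J$ depends on $K$.

The monomials $v_\nu=v_iv_j$ of the non-edges form a basis of the quadratic part $I_2$ of $I$, and $I_2=\Tor_{1,2}\subset\A$. Let $[\nu]$ be the dual basis of $I_2^*$. Evaluation of quadrics gives a quadratic map
\[
\beta:H\to I_2^*,\qquad \beta(h)=\sum_{\text{non-edges }ij}h_ih_j[ij],
\]
which depends only on the ring. We write $\beta(h,h')$ for its polarization.

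Objects belonging to a second small cover $M'$ carry a prime. A ring isomorphism amounts to a linear isomorphism $\varphi:H\to H'$ with $\varphi F=F'$. We also write $\varphi$ for the induced map $I_2^*\to I_2'^*$.

\begin{lem}\label{central}
If $\varphi$ maps $\la[\nu_1],\dots,[\nu_k]\ra$ onto $\la[\nu'_1],\dots,[\nu'_k]\ra$, then it maps $\bigcap_aH(N(\nu_a))$ onto $\bigcap_aH(N(\nu_a'))$.
\end{lem}

\begin{proof}
By the statement on resolutions, the kernel of $V\otimes I_2\to\Sym^3V$ is spanned by the elements $v_k\otimes v_iv_j+v_j\otimes v_iv_k$, where $ij$ and $ik$ are non-edges. Pairing this kernel with $[\nu]$ gives the span of the $v_k$ with $k\notin N(\nu)$. The annihilator of that span is $H(N(\nu))$.
\end{proof}

\section{Sectors and pieces}\label{sectors}

\subsection{Good twists}
A cycle $C$ of $K$ determines a properly embedded polygon in $P$, called a \emph{sector}. Let $M_C$ be the closed surface lying over it. Following \cite{cl}, an \emph{isomorphism pair} $(\psi,\rho)$ from $C$ to $C'$ consists of an isomorphism of cycles $\psi$ and a map $\rho\in\mathrm{GL}(3,\Z_2)$ with $\rho\lambda=\lambda'\psi$ on $C$. For each $v_0\in\Z_2^3$ it induces
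\[
\Psi(\psi,\rho,v_0):M_C\to M_{C'},\qquad (x,v)\mapsto(\psi x,\rho v+v_0).
\]
A pair from $C$ to itself is \emph{good} if $\Psi(\psi,\rho,v_0)$ is isotopic to the identity for some $v_0$. Compositions of good pairs are good. The next lemma is a uniform version of the table of good twists in \cite[Section 4]{cl}.

\begin{lem}\label{good}
Let $C=(1,2,3,4)$ be a $4$-cycle.
\begin{enumerate}
\item Suppose that a linear form $\ell$ takes the values $1,0,1,0$ on $\lambda_1,\dots,\lambda_4$. Then the transposition $(13)$ and $\rho_\ell(v)=v+\ell(v)(\lambda_1+\lambda_3)$ form a good pair.
\item Let $(\psi,\rho)$ be a pair from $C$ to itself which preserves each diagonal and fixes $H(C)$ pointwise. If $C$ has rank two, assume also that $\rho g+g\in\la\lambda_1+\lambda_3,\lambda_2+\lambda_4\ra$ for some $g$ outside the span of its colors. Then the pair is good.
\end{enumerate}
\end{lem}

\begin{proof}
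(1) Take the sector to be $[0,1]^2$, with the edges $x=0$ and $x=1$ corresponding to $1$ and $3$. The vector fields $(-1)^{\ell(v)}\partial_x$ on the copies $[0,1]^2\times\{v\}$ fit together on $M_C$. The time one map of the flow is $\Psi((13),\rho_\ell,\lambda_3)$.

(2) Each of the transpositions $(13)$, $(24)$ that occurs in $\psi$ fixes $H(C)$ pointwise. This says that the form $\ell$ required for it exists. In rank three $\psi$ determines $\rho$, and we are done. In rank two the value $\ell(g)$ is arbitrary, and taking $\ell(g)=0$ realizes $\psi$ with $g$ fixed. This suffices for the torus type. For the Klein type, the two pairs over $(13)$ compose to the identity of $C$ together with $g\mapsto g+\lambda_1+\lambda_3$.
\end{proof}

In the situation of (1) we may cut along the sector, reflect one part, apply $\rho_\ell$ to its colors, and reglue. We call this a \emph{flip}. The old and the new manifold are homeomorphic. The homeomorphism is the identity on one part, has the form $(x,v)\mapsto(\text{reflected }x,\rho_\ell v+v_0)$ on the other, and is interpolated by the isotopy in a collar.

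\subsection{Connected sums}
We call $(K,\lambda)$ \emph{reduced} if all its missing triangles have rank two. Cut $K$ along all missing triangles of rank three and fill them in. This gives reduced spheres $K_a$, with small covers $M_a$ and forms $F_a\in\Gamma^3H_a$, such that $M$ is the connected sum of the $M_a$, $H=\bigoplus H_a$ and $F=\sum F_a$.

\begin{lem}\label{sum}
\begin{enumerate}
\item The $F_a$ and the $X_C^{(3)}$, where $C$ runs over the missing triangles of rank two, form a basis of $\{\Phi\in\Gamma^3H\mid I_2\circ\Phi=0\}$.
\item The ring $H^*(M)$ determines the rings $H^*(M_a)$ up to order.
\end{enumerate}
\end{lem}

\begin{proof}
(1) These elements are annihilated by $I_2$. They are independent, since $H=\bigoplus H_a$ and only $X_C^{(3)}$ has the triangle $C$ in its squarefree part. Since $H^3(M)=\Z_2$, the dimension of $\Sym^3V/VI_2$ is at most one more than the number of missing triangles. That is the number of our elements.

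(2) Consider decompositions of $V$ into summands with pairwise zero products. Their projections $p$ satisfy $F(px,y,z)=F(x,py,z)$. As in \cite{ha}, any two such maps commute, because
\[
F(pp'x,y,z)=F(x,py,p'z)=F(p'px,y,z).
\]
So there is a unique finest decomposition. It remains to see that it is trivial when $K$ is reduced. Let $V=V^1\oplus V^2$ with $V^1V^2=0$, and write $F=F^1+F^2$ accordingly. Both terms are annihilated by $I_2$. By (1), one of them, say $F^1$, is a combination of the $X_C^{(3)}$. Then $t_C\circ F^1=0$ for every missing triangle $C$, so $t_C\in V^2$. Therefore $X_C^{(2)}=t_C\circ F$ vanishes on $V^1$. Hence $F^1=0$ and $V^1=0$.
\end{proof}

\subsection{Pieces}
\emph{From here to the end of Section~\ref{homeo}, $K$ and $K'$ are reduced, $m\ge6$, and $\varphi:H\to H'$ is an isomorphism with $\varphi F=F'$.}

\begin{defn}
A non-edge is \emph{rigid} if no cycle of length at most four separates it. A square is \emph{rigid} if both its diagonals are. A \emph{cut} is a missing triangle or a rigid square.
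\end{defn}

No cut separates two vertices of another cut. Hence the sectors of the cuts can be chosen disjoint, and they divide $P$ into parts arranged in a tree whose edges are the cuts. The set $S$ of vertices of $K$ whose facets meet a given part is a \emph{piece}. Let $M_S\subset M$ be the manifold over that part.

We regard $S$ as an induced plane graph. Its faces are faces of $K$ and \emph{holes}; the holes are the cuts adjacent to $S$ in the tree. The boundary of $M_S$ is the union of the $M_C$ over the holes. Every triangle or rigid square contained in $S$ is a face of $S$. A set of vertices of which no two are separated by a cut lies in a piece. The intersection of two pieces lies in every cut between them. There are four kinds of pieces.

\smallskip
\emph{Tetrahedra.} Four pairwise adjacent vertices form a piece. Their colors are distinct, so at most one of the four triangles has rank two. Thus there is exactly one hole.

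\emph{Octahedra.} An induced octahedron is a piece. Its non-edges are not rigid, and all its holes are triangles.

\emph{Seifert pieces.} Let $\nu=cf$ be a rigid non-edge whose common neighbors are $s_1,\dots,s_r$ in cyclic order, with $r\ge3$. The cycles $(c,s_j,f,s_{j+1})$ are called \emph{gaps}. Only consecutive $s_j$ can be adjacent, and then the gap is \emph{chorded}. A cycle of length at most four separating two of the $s_j$ has the form $(c,s,f,s')$, with $s,s'$ not consecutive. So the unchorded gaps are rigid squares, the other $r(r-3)/2$ squares through $\nu$ are not rigid, and $N(\nu)$ is a piece. We call $\nu$ its \emph{fiber} and the $s_j$ its \emph{side vertices}. The corresponding part of $P$ is a prism with ceiling $c$ and floor $f$, with one vertex cut off for each triangular hole. If $r=3$ and two gaps are chorded, the piece is a \emph{wheel}; either diagonal of its square can serve as the fiber, and we choose one. In every other Seifert piece the fiber is unique and lies on at least two squares.

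\emph{Hyperbolic pieces.} These are all the others.

\begin{lem}\label{hyp}
Let $S$ be a hyperbolic piece.
\begin{enumerate}
\item All non-edges of $S$ are rigid, all squares of $S$ are holes, and a non-edge of $S$ has at most two common neighbors in $S$. If it has two, they are consecutive around each of its vertices.
\item Every vertex of $S$ has degree at least three in $S$. The graph $S\setminus N[i]$ is connected and has at least two vertices for every $i\in S$. In particular $|S|\ge6$.
\item The graph formed by the non-edges of $S$ remains connected after deleting any vertex.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If one diagonal of a square is separated by a cycle of length at most four, this cycle contains the other diagonal $\nu$. So $\nu$ has at least four common neighbors, and it is either rigid or a non-edge of an octahedron. Thus every non-rigid square lies in a Seifert piece or an octahedron. As $S$ lies in a closed face of that piece, such a square separates no two vertices of $S$. This proves the first two assertions. A non-edge $\nu$ with three common neighbors in $S$ would give $|S\cap N(\nu)|\ge5$, so $S=N(\nu)$. The last assertion holds because triangles and squares of $S$ are faces.

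(2) The graph $S$ is not a cycle. So a vertex of degree two would lie on two different square faces, and its two neighbors would have three common neighbors. Now fill the triangular holes by faces and the square holes by cones. In the resulting sphere the link of $i$ is an induced cycle, so the vertices beyond it form a non-empty connected graph. An apex among them can be bypassed, since by (1) its hole meets $N[i]$ in at most an edge. Hence $S\setminus N[i]$ is non-empty and connected. If it were a single vertex, that vertex would have three common neighbors with $i$.

(3) Otherwise the remaining vertices split into two non-empty sets with all edges between them present. By (2) each set contains a non-edge, so by (1) each has at most two vertices. This contradicts $|S|\ge6$.
\end{proof}

\section{Belts and the Tor algebra}\label{belts}

\subsection{Phases}
Let $\nu=ij$ be a non-edge of a simplicial $2$-sphere $K$. Regard $\Z_4$ as a $4$-cycle. A \emph{phase} for $\nu$ is a map $\theta$ from the other vertices to $\Z_4$ which, together with the identity of $\nu$, gives a simplicial map of odd degree from $K$ to the octahedron $\nu*\Z_4$. Let $J_0$ and $J_1$ be the sets where $\theta$ is even and odd. Let $\xi_a\in\widetilde H^0(K_{J_a})$ be the pullback of the generator for $\{a,a+2\}$. By Subsection~\ref{tor}, $v_\nu\xi_0\xi_1\ne0$ in $\A$.

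\begin{lem}\label{phase}
Suppose that no $3$-cycle separates $\nu$.
\begin{enumerate}
\item A phase for $\nu$ exists.
\item If $k\notin\nu$ lies on no $4$-cycle separating $\nu$, there is a phase which takes only the values $\theta(k)$ and $\theta(k)+1$ on the neighbors of $k$. Raising $\theta(k)$ by one then gives another phase.
\item For every phase and each $a\in\{0,1\}$ there is a belt $B$ with $\nu\subset B\subset\nu\cup J_a$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an integral $1$-cocycle $\omega$ on $K_{[m]\setminus\nu}$ which computes winding numbers in $S^2\setminus\nu$. Its value on a cycle is $\pm1$ if the cycle separates $\nu$, and $0$ otherwise. Give each directed edge the length $w(x,y)=1$, except that in case (2) the edges directed into $k$ have length $0$. Every separating directed cycle has length at least four. So $w-4\omega$ has non-negative sum on every directed cycle. Shortest path distances for $w-4\omega$ therefore give an integer function $\theta$ with
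\[
\theta(y)-\theta(x)+4\omega(x,y)\le w(x,y).
\]
The left side is antisymmetric, so it lies in $\{-1,0,1\}$. In case (2) it lies in $\{0,1\}$ for $x=k$. Its sum around the link of $i$ is $\pm4$. Hence $\theta$ modulo $4$ is a phase as required. Raising $\theta(k)$ gives a contiguous simplicial map. This proves (1) and (2).

For (3), take a shortest cycle on which $v_\nu\xi_a\in H^1(K_{\nu\cup J_a})$ is nonzero. It has no chord. It maps onto the square $\nu*\{a,a+2\}$, so it contains $\nu$.
\end{proof}

Two rigid non-edges are \emph{neighboring} if they are $ij$ and $il$ with $j$ adjacent to $l$.

\begin{lem}\label{char}
\begin{enumerate}
\item A non-edge $\nu$ is rigid if and only if it lies on a belt and, for any non-edges $\mu_1,\mu_2\neq\nu$, some belt contains $\nu$ but neither $\mu_1$ nor $\mu_2$.
\item If $ij$ and $il$ are rigid and $(j,k,l,z)$ is a square, then some belt contains $i,j,l$ but not $k$.
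\item Two distinct rigid non-edges are neighboring if and only if they lie on a common belt, are not the diagonals of a square, and no third non-edge lies on all belts containing both.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A non-edge separated by a $3$-cycle lies on no belt. If it is separated by a square, every belt through it contains a diagonal of that square. Conversely, let $\nu$ be rigid and choose $k_a\in\mu_a\setminus\nu$. By Lemma~\ref{phase}(2) there is a phase for which $\theta(k_1)$ and $\theta(k_2)$ have the same parity. Take a belt of the other parity.

(2) Replace the side of the square not containing $i$ by a cone with apex $u$. A cycle of length at most four separating $iu$ must contain both $j$ and $l$, since $ij$ and $il$ are rigid. In particular it is not a $3$-cycle. A phase for $iu$ is bijective on the link of $u$, so the belt of the parity of $\theta(j)$ passes through $j,u,l$. Replace $u$ by an induced path from $j$ to $l$ through the interior of the removed side.

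(3) Let $ij$ and $il$ be neighboring. Argue as in (2), replacing the two faces at $jl$ by a cone, and at the end replacing the path $j,u,l$ by the edge $jl$. This gives a belt through $i,j,l$. Let $x$ be any other vertex. If $x$ is adjacent to both $j$ and $l$, it lies on no such belt. Otherwise it lies on no $4$-cycle separating $iu$, and by Lemma~\ref{phase}(2) we can give it the parity opposite to that of $\theta(j)$. So the belts through $i,j,l$ have no other common vertex.

Conversely, the intersection of all belts containing both non-edges is an induced subgraph of a cycle with exactly two non-edges. It is not a square, so it consists of an edge and an isolated vertex.
\end{proof}

\subsection{The bijection of non-edges}
The next proof uses conjugacy of maximal tori, a familiar device in isomorphism problems for monomial algebras; see \cite{bg}.

\begin{prop}\label{sigma}
There are a bijection $\sigma$ from the non-edges of $K$ to those of $K'$ and a length preserving bijection $B\mapsto B'$ of belts with the following properties.
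\begin{enumerate}
\item $\nu\subset B$ if and only if $\sigma\nu\subset B'$.
\item If $S$ is a rigid non-edge or an octahedron, then $\varphi$ maps the span of the $[\nu]$, $\nu\subset S$, onto the span of the $[\sigma\nu]$, $\nu\subset S$.
\end{enumerate}
Moreover, $\sigma$ and $\sigma^{-1}$ preserve rigid non-edges, rigid squares and neighboring pairs.
\end{prop}

\begin{proof}
Identify the two Tor algebras, so that $\A$ has a $K$-grading and a $K'$-grading. For $S$ as in (2) let $I_S\subset I_2$ be the span of the $v_\mu$ with $\mu\not\subset S$. We claim that every bidegree preserving derivation $\mathcal D$ of $\A$ preserves $I_S$.

Let $\nu\subset S$ and $k\in\mu\setminus S$. No $3$-cycle separates $\nu$, and no $4$-cycle through $k$ does. Take a phase as in Lemma~\ref{phase}(2), with $\theta(k)=0$. Then $v_\mu\xi_0=0$ because $k\in J_0$. Also $v_\mu\xi_1=0$. This is clear if $\mu$ meets $J_1$. Otherwise the product is pulled back from the square $\mu*\{1,3\}$ by a map which misses the edge from $k$ to $3$. By the Leibniz rule,
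\[
(\mathcal Dv_\mu)\xi_0\xi_1=\mathcal D(v_\mu\xi_0)\xi_1+(\mathcal D\xi_0)v_\mu\xi_1=0.
\]
But $v_\nu$ is the only basis element of $I_2$ whose product with $\xi_0\xi_1$ is nonzero. So $v_\nu$ does not occur in $\mathcal Dv_\mu$, which proves the claim.

For a vertex $p$ of $K'$, the projection onto the sum of the $\widetilde H^*(K'_J)$ with $p\in J$ is a derivation. Hence $I_S$ is homogeneous for the $K'$-grading as well.

Extend scalars to an algebraic closure of $\Z_2$. The two gradings are actions of two tori on $\A$. Their images generate a connected algebraic group of bigraded automorphisms, which preserves every $I_S$. Maximal tori of this group are conjugate \cite[11.3]{bo}. So after transporting the $K'$-grading by an element of the group, the two tori commute. Then every one-dimensional component of either grading is homogeneous for the other. In particular the line of $v_\nu$ has a $K'$-degree $\sigma\nu$. This defines the bijection $\sigma$, and (2) holds because the group preserves $I_S$.

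Let $B$ be a belt of length $l$. The generator $z$ of $H^1(K_B)$ has a $K'$-degree $B'$ with $|B'|=l$. It is divisible by $v_\nu$ for each of the $l(l-3)/2$ non-edges $\nu\subset B$. So, as a class in $H^1(K'_{B'})$, it vanishes on every cycle which does not contain $\sigma\nu$. A shortest cycle on which $z$ is nonzero is therefore a belt of length at most $l$ containing all these $\sigma\nu$. It must be $B'$, and it has no further non-edges. By symmetry we obtain (1). The last assertion follows from Lemma~\ref{char}.
\end{proof}

\section{Matching the pieces}\label{matching}

\subsection{Hyperbolic pieces}
Call $i\in S$ a \emph{coloop} if $v_i$ vanishes on $H(S)$, that is, if $\lambda_i$ is not in the span of the other colors of $S$. A hyperbolic piece has at most one coloop. Indeed, if there were two, the other vertices would have a single color, so they would be pairwise non-adjacent and have degree at most two.

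\begin{prop}\label{hypmatch}
For every hyperbolic piece $S$ there are a hyperbolic piece $S'$ of $K'$ and a graph isomorphism $\pi:S\to S'$ which induces $\sigma$ on the non-edges and $\varphi$ on $H(S)$. Moreover $\varphi H(S)=H(S')$.
\end{prop}

\begin{proof}
The \emph{star} of $i\in S$ is the set of non-edges $ik$ of $S$.

\emph{Step 1: the image of the star of $i$ has a common vertex $\pi(i)$ and lies in a piece $S'_i$.}
For an edge $jk$ of $S\setminus N[i]$, the non-edges $\sigma(ij)$ and $\sigma(ik)$ are neighboring. So they have a common vertex. Their three vertices are not separated by a cut and are not contained in a cut, so they lie in a unique piece. We must show that this vertex and this piece do not depend on $jk$. By Lemma~\ref{hyp}, $S\setminus N[i]$ is connected, and its edges at a vertex $k$ form an interval in the cyclic order around $k$ in $S$. So it suffices to compare consecutive edges $jk$ and $lk$.

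Either $j$ is adjacent to $l$, or $j,k,l$ lie on a square. By Lemma~\ref{char}(2) and Proposition~\ref{sigma},
\begin{itemize}
\item[$(*)$] $\sigma(ij)$ and $\sigma(il)$ are neighboring, or lie on a belt not containing $\sigma(ik)$.
\end{itemize}
Write $\sigma(ik)=pq$ and $\sigma(ij)=pq_1$. If $\sigma(il)=p_1q$, then $p_1\ne q_1$, since only $p_1$ is adjacent to $p$, and $(*)$ fails. So $\sigma(il)=pq_2$. If $\{p,q,q_1\}$ and $\{p,q,q_2\}$ lay in different pieces, a square with diagonal $pq$ would separate $q_1$ from $q_2$. Then $q_1,q_2$ would be non-adjacent and every belt through $p,q_1,q_2$ would contain $q$. This again contradicts $(*)$.

\emph{Step 2: all the $S'_i$ coincide.}
Otherwise some cut $C'$ divides $S$ into two non-empty sets $A_1,A_2$, according to the side containing $S'_i$. A non-edge joining $A_1$ to $A_2$ is mapped into $C'$. Such non-edges exist by Lemma~\ref{hyp}. So $C'$ is a square, and they are all diagonals of the corresponding square $C$ of $K$. Every vertex of $S$ has at least two non-neighbors in $S$, so each $A_a$ contains a vertex $z_a\notin C$. Choose a non-neighbor $y_1$ of $z_1$; it lies in $A_1$. Among the non-neighbors of $z_2$, all of which lie in $A_2$, at least one, say $y_2$, is adjacent to $y_1$. Then $z_1y_1$ and $z_2y_2$ are the diagonals of a square, and so are their images. But these images contain vertices interior to different sides of $C'$, a contradiction.

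\emph{Step 3: $\pi$ is an isomorphism.}
The common piece $S'$ contains a rigid non-edge with two neighboring ones in $S'$. This does not occur in a tetrahedron, an octahedron or a Seifert piece, so $S'$ is hyperbolic. Steps 1 and 2 applied to $S'$ show that $\sigma$ is a bijection between the non-edges of $S$ and $S'$, and that $\sigma$ and $\sigma^{-1}$ map stars into stars. A star has at least two elements, and two stars share at most one. So $\pi$ is bijective and $\sigma(ij)=\pi(i)\pi(j)$.

\emph{Step 4: $\pi$ induces $\varphi$.}
Identify $S'$ with $S$. Let $a_i$ and $b_p$ be the restrictions of $v_i$ and $v'_p\circ\varphi$ to $H(S)$. Since $\beta'\varphi=\varphi\beta$, we have $a_ia_j=b_ib_j$ for the non-edges of $S$, and $b_pb_q=0$ for all other non-edges of $K'$. If $i,j$ are not coloops, unique factorization gives $\{a_i,a_j\}=\{b_i,b_j\}$.

Suppose that $b_i\ne a_i$ for a vertex $i$ which is not a coloop. By Lemma~\ref{hyp}(3), every nonzero $a_j$ then equals $a_i$ or $b_i$. This contradicts $\dim H(S)\ge|S|-3\ge3$. So $b_i=a_i\ne0$ for all such $i$. If $p$ is the coloop or lies outside $S'$, then $p$ is non-adjacent to such an $i$, because a vertex outside $S'$ has at most four neighbors in $S'$. Hence $b_p=0$. Thus $\varphi$ agrees with $\pi$ on $H(S)$, and symmetry gives $\varphi H(S)=H(S')$.
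\end{proof}

\subsection{The tree}

\begin{prop}\label{tree}
There is an isomorphism $S\mapsto S'$, $C\mapsto C'$ between the trees of pieces of $K$ and $K'$ with the following properties.
\begin{enumerate}
\item Corresponding pieces are of the same kind, and $\varphi H(S)=H(S')$. Corresponding Seifert pieces have fibers $\nu$ and $\sigma\nu$ and the same number $r$.
\item If $D_1,D_2$ are the sides of a cut, then $\varphi H(D_a)=H(D'_a)$.
\item For each cut there is an isomorphism $\psi_C:C\to C'$ which induces $\varphi$ on $H(C)$ and, for a square, $\sigma$ on the diagonals.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Hyperbolic pieces correspond by Proposition~\ref{hypmatch}. An octahedron is a triple of non-edges any two of which form a square. A Seifert piece other than a wheel is given by a rigid non-edge lying on at least two squares, and $r$ is determined by the number of those squares that are not rigid. So these pieces correspond under $\sigma$, together with their square holes. A rigid square is a hole of two pieces, which are not both wheels. Hence the wheels correspond too, and we choose their fibers compatibly. In all these cases $\varphi H(S)=H(S')$ by Proposition~\ref{sigma}(2) and Lemma~\ref{central}.

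A nonzero relation $h$ has $\beta(h)=0$ exactly when its support is a clique, that is, when $h=X_C$ for a missing triangle $C$. So missing triangles correspond. Such a $C$ is a hole of $S$ if and only if $X_C\in H(S)$. Since $m\ge6$, it is not a hole of two tetrahedra. So the tetrahedra correspond as well.

(2) Identify $V'$ with $V$. Let $U_a$ be the span of the $v_k$ with $k$ interior to $D_a$. It is the annihilator of $H(D_{3-a})$, and $U_1U_2=0$. Let $T$ consist of the functions that are linear on every piece. It is spanned by the classes $t_B$ of the cuts $B$ of rank two, so $T\cdot T=0$. The functions that are linear on every piece in $D_{3-a}$ form $U_a+T$. By (1), $T'=T$ and $U'_a+T=U_a+T$.

For each interior vertex $k$ of $D_a$ choose $\tau_k\in T$ with $v_k+\tau_k\in U'_a$. Let $k$ be interior to $D_1$ and $l$ interior to $D_2$. From $U_1'U_2'=0$ we get $v_k\tau_l=v_l\tau_k$. So the relation $v_l\tau_k\circ F$ is supported on $N[k]\cap N[l]\subset C$. Suppose it is nonzero. If $C$ is a square, then $k$ and $l$ form a $4$-cycle with one diagonal which separates the other diagonal. If $C$ is a triangle, it is a hole of two tetrahedra. Both are impossible, so $v_l\tau_k=0$. Also $v_l\tau=(v_l+\tau_l)\tau=0$ for $\tau\in T\cap U_1'$.

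A class annihilated by all these $v_l$ is linear across every interior edge of $D_2$, so it lies in $U_1$. The $v_k+\tau_k$ and $T\cap U'_1$ span $U'_1$. Hence $U_1'\subset U_1$, and (2) follows by symmetry.

(3) By (2), $\varphi H(C)=H(C')$. For a relation on a square, $\beta$ records which diagonals its support contains, and the parity records whether it has three terms. Both are preserved, so the assertion follows from the table in Section~\ref{theory}.
\end{proof}

As in \cite{cl}, a Seifert piece is \emph{trivial} if $\lambda_c=\lambda_f$, and \emph{nontrivial} otherwise.

\begin{lem}\label{trivmatch}
If $S$ is a trivial Seifert piece, then so is $S'$, and $\varphi(e_c+e_f)=e_{c'}+e_{f'}$.
\end{lem}

\begin{proof}
The relation $X=e_c+e_f$ is even, $\beta(X)=[cf]$, and $\beta(H(S),X)\subset\la[cf]\ra$. It suffices to show that in any Seifert piece no other relation has these three properties. The first two leave only $X=e_c+e_f+e_s+e_t$ with adjacent side vertices $s,t$. Then $\lambda_c,\lambda_f,\lambda_s$ are a basis. So a third side vertex $k$ occurs in a relation $h$ on $\{k,c,f,s\}$. One of $ks,kt$ is a non-edge, and it occurs in $\beta(h,X)$.
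\end{proof}

\section{Closed pieces and gluing data}\label{closing}

For a cut $C$ of rank three, $\psi_C$ extends uniquely to an isomorphism pair $(\psi_C,\rho_C)$. In rank two $M_C$ is disconnected, and the extension is not unique. In this case fix a vector $g_C$ outside the span of the colors of $C$. We shall use the cubic form to select $g'_C=\rho_C(g_C)$. For triangles we prescribe both $g_C$ and $g_C'$ in advance, in such a way that each depends only on the plane spanned by the colors of the triangle.

Close up each piece $S$ to a colored sphere $\widehat S$ as follows. A hole $C$ of rank two is closed by a cone with apex $u_C$ of color $g_C$. A hole of rank three is a square; number it so that its relation contains $1$ and $3$. Close it by the diagonal $24$, unless $S$ is a nontrivial Seifert piece, in which case use a cone with apex of color $\lambda_2+\lambda_4$. Close $S'$ in the same way, using $g'_C$ and the numbering given by $\psi_C$.

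\begin{prop}\label{close}
One can choose vectors $g'_C$ and elements $\gamma_C\in\Gamma^3H(C')$, for the square cuts $C$ of rank two, with the following properties.
\begin{enumerate}
\item $\gamma_C\in\la X^{(3)},Y^{(3)}\ra$ for the torus type, and $\gamma_C\in\la X_1^{(3)}\ra$ for the Klein type.
\item For every piece $S$, the map $\varphi|_{H(S)}$ extends to an isomorphism $\varphi_S:H(\widehat S)\to H(\widehat S')$ which preserves the coordinate of each $u_C$ and satisfies
\begin{equation}\label{defect}
\varphi_SF_{\widehat S}+F_{\widehat S'}=\sum_C\gamma_C,
\end{equation}
where $C$ runs over the square holes of $S$ of rank two.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Cuts of rank three.} Close both sides of such a cut $C$ by the diagonal $24$. The resulting forms $F_a\in\Gamma^3H(D_a)$ have sum $F$. Hence
\[
\Delta:=\varphi F_1+F_1'=\varphi F_2+F'_2\in\Gamma^3H(D'_1)\cap\Gamma^3H(D'_2)=\la Z^{(3)}\ra,
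\]
where $Z$ is the relation on $C'$. The quadric $v'_1v'_3$ annihilates $F_1'$. Since $\varphi[24]=[24]$, its pullback is a combination of monomials $v_\nu$ with $\nu\ne24$, and all of these annihilate $F_1$. So $v_1'v_3'\circ\Delta=0$. But $v_1'v_3'\circ Z^{(3)}=Z$, so $\Delta=0$.

Now cut along all cuts of rank three and close the holes as prescribed. When a cone with apex $u$ is used, extend $\varphi$ by sending the new relation $e_u+e_2+e_4$ to its counterpart. Replacing a side by a diagonal adds a form $F_a$ as above. Replacing the diagonal by the cone adds a form on $C\cup\{u\}$, which $\psi_C$ matches with its counterpart. So on every resulting closed part the extension of $\varphi$ preserves the form. By Proposition~\ref{tree}(2) it also preserves the relation spaces of the sides of the remaining cuts.

\emph{Cuts of rank two.} We make these one at a time. Suppose that on the current closed part we have an isomorphism, still written $\varphi$, which agrees with the original one on the pieces, preserves the coordinates of the apexes $u_B$ already present, preserves the relation spaces of the sides of the remaining cuts, and satisfies $\varphi F+F'=\sum_B\gamma_B$.

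Let $C$ be the next cut. Choose $h_1,h_2$ as in Lemma~\ref{split}, and write $\varphi(h_1+h_2)=h_1'+h_2'$ with $h'_a\in E(D'_a)$. This relation is not in $H(D_1')+H(D_2')$, so $g'_C:=\lambda'(h'_1)$ is outside the span of the colors of $C'$. Extend $\varphi|_{H(D_a)}$ to $\varphi_a$ by $\varphi_a(h_a+e_u)=h'_a+e_{u'}$.

The map $\varphi_1$ preserves the sides of the other cuts in $D_1$ and the apex coordinates. Indeed, the embeddings $y\mapsto y+y_u(e_u+h_2)$ and $y\mapsto y+y_{u'}(e_{u'}+h_2')$ intertwine $\varphi_1$ with $\varphi$, and they change no coordinate interior to $D_1$ or $D_1'$. The same holds for $\varphi_2$.

Since $\varphi Q_C=Q_{C'}$, Lemma~\ref{split} gives
\[
\Delta_a:=\varphi_aF_a+F_a'=\varphi R_a+R_a'\in\Gamma^3H(D'_a),\qquad \Delta_1+\Delta_2=\sum_B\gamma_B.
\]
Let $\gamma_C$ be the sum of $\Delta_a$ and the $\gamma_B$ of the holes on the side $D_a$. It is independent of $a$, so it lies in $\Gamma^3H(C')$.

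It remains to normalize $\gamma_C$. We may add any $b\in E(C')$ to both $h'_1$ and $h'_2$. This adds $\lambda'(b)$ to $g'_C$. The squarefree part of $F'_a$ does not change, so that of $\gamma_C$ changes by $b\wedge\partial C'$. If $b\in H(C')$, then $\gamma_C$ itself changes by $bQ_{C'}$.

For a triangle, first choose $b$ to obtain the prescribed $g'_C$, and then use $b=X_{C'}$ if necessary to make $\gamma_C=0$. For the torus type, $X^{(2)}Y$ and $XY^{(2)}$ have squarefree parts $e_1\wedge\partial C'$ and $e_2\wedge\partial C'$, while $X^{(3)}$ and $Y^{(3)}$ have none. So the first two can be removed. For the Klein type, $X_1^{(3)},X_2^{(3)},X_1Q_{C'},X_2Q_{C'}$ are a basis, and only $X_2^{(3)}$ contains $e_1e_3e_4$. Remove it with $b=e_1$, and then remove the last two with $b\in H(C')$.
\end{proof}

\section{Homeomorphisms between pieces}\label{homeo}

Every cut now carries an isomorphism pair $(\psi_C,\rho_C)$.

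\begin{defn}
A homeomorphism $M_S\to M'_{S'}$ is \emph{admissible} if it maps $M_C$ to $M'_{C'}$ for every hole $C$, and its restriction to each square hole is isotopic to $\Psi(\psi_C,\rho_C,v)$ for some $v$.
\end{defn}

We construct an admissible homeomorphism for every piece. In doing so we may change the basis of $\Z_2^3$ and perform flips, provided that we transport the pairs and the vectors $g_C$, $g'_C$.

\subsection{Hyperbolic pieces}

\begin{prop}\label{homH}
A hyperbolic piece has an admissible homeomorphism, and $\gamma_C=0$ for its holes of Klein type.
\end{prop}

\begin{proof}
By Proposition~\ref{hypmatch} we may assume that $S'=S$, $\lambda'=\lambda$ on $S$, and $\varphi$ is the identity on $H(S)$. Then $\varphi_S$ is induced by a substitution $e_{u_C}\mapsto e_{u_C}+L_C$ with $L_C\in E(S)$. If $S$ has rank three, the apex coordinates of a relation are arbitrary, and
\begin{equation}\label{LC}
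\lambda(L_C)=g_C+g'_C.
\end{equation}
If $S$ has rank two, all its faces are holes and the apex coordinates are subject only to having sum zero. Then the $L_C$ are determined up to a common vector, and \eqref{LC} holds up to a common vector in the plane of the colors. The latter can be removed by a change of basis for $M'$ which fixes this plane. Put $L_C=0$ for the faces of rank three.

We have $F_{\widehat S}=\sum e_{u_C}Q_C+F_0$ with $F_0\in\Gamma^3E(S)$, and similarly for $\widehat S'$. By \eqref{defect},
\[
\Theta:=\sum L_CQ_C=F_0+F_0'+\sum\gamma_C.
\]
So $\Theta$ has the same squarefree part as $\sum\gamma_C$, and $v_kv_q\circ\Theta=0$ if $k,q$ lie on no common face of $S$. For an edge $pq$ let $L_{pq}$ be the sum of the $L_C$ over its two faces. The squarefree part of $\Theta$ is $\sum L_{pq}\wedge e_p\wedge e_q$.

Fix $k\in S$ and $q\in S\setminus N[k]$. Suppose first that they lie on no common face. Then
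\[
\sum_CL_C(k)\,v_q\circ Q_C=\sum_CL_C(q)\,v_k\circ Q_C.
\]
This is a relation supported on $S\cap N[k]\cap N[q]$, which is at most an edge. So it is zero. The coefficient of a neighbor $p$ of $q$ on the left side gives $L_{pq}(k)=0$. Suppose next that $k,q$ lie on a square face, and let $p$ be a neighbor of $q$ not on it. The coefficient of $e_ke_pe_q$ in $\Theta$ again gives $L_{pq}(k)=0$.

In both cases $L_C(k)$ is the same for all faces at $q$ that do not contain $k$. Every face not containing $k$ meets the connected graph $S\setminus N[k]$. So these faces are joined to one another across edges, and $L_C(k)$ has a common value $L_\infty(k)$ on them. Thus $L_C+L_\infty\in E(C)$ for every face $C$.

In rank two we may assume $L_\infty=0$. In rank three this is automatic. Indeed, if $L_\infty(k)=1$, all faces not containing $k$ have rank two, so their colors span the same plane $W$. These faces contain all vertices other than $k$. Hence $k$ is the coloop and $L_\infty=e_k$. For a face $C$ not containing $k$ we get $\lambda(L_C)\notin W$, contrary to \eqref{LC}.

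So $L_C\in E(C)$ for all $C$. Let $C=(1,2,3,4)$ be a hole of rank two. No other face contains one of its diagonals. Therefore both $e_1e_2e_3$ and $e_1e_3e_4$ have the coefficient $L_C(1)+L_C(3)$ in $\Theta$, and hence in $\gamma_C$. For the Klein type this forces $\gamma_C=0$. For either type $\gamma_C$ now has no squarefree part, so $L_C(1)=L_C(3)$, and likewise $L_C(2)=L_C(4)$. By \eqref{LC} and Lemma~\ref{good}(2), the pairs of all square holes are good. So the identity is admissible.
\end{proof}

\subsection{Trivial Seifert pieces}
We begin with a lemma on surfaces.

\begin{lem}\label{surface}
Let $\Sigma$ and $\Sigma'$ be closed connected surfaces with disjoint two-sided simple closed curves $Y_j$ and $Y'_j$, $1\le j\le k$. Assume that cutting along the curves gives a connected surface in both cases, or gives in both cases two spheres with $k$ holes, each bordering every curve. If an isometry of the mod $2$ intersection forms takes $[Y_j]$ to $[Y'_j]$ and a class $\alpha$ to $\alpha'$, then some homeomorphism takes $Y_j$ to $Y'_j$ and $\alpha$ to $\alpha'$.
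\end{lem}

\begin{proof}
Let $w$ be the class dual to $w_1$; it is preserved by isometries. The cut surface is orientable exactly when $w=\sum\epsilon_j[Y_j]$ for some $\epsilon_j$. In that case the $\epsilon_j$ tell which gluings are incompatible with an orientation of the cut surface. So by the classification of surfaces we may assume $(\Sigma',Y_j')=(\Sigma,Y_j)$.

Let $U$ be the orthogonal complement of $w$ and the $[Y_j]$. Each $z\in U$ is represented by a two-sided simple closed curve missing the $Y_j$. The Dehn twist along it acts by $x\mapsto x+(x\cdot z)z$. The isometry fixes $U^\perp$ pointwise, and $u=\alpha+\alpha'\in U$. If $\alpha$ or $\alpha'$ lies in $U^\perp$, they are equal. If $\alpha\cdot u=1$, twist along $u$. Otherwise choose $z\in U$ with $\alpha\cdot z=\alpha'\cdot z=1$, and twist along $z$ and then along $z+u$.
\end{proof}

\begin{prop}\label{homT}
A trivial Seifert piece has an admissible homeomorphism, and $\gamma_C=0$ for its holes of Klein type.
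\end{prop}

\begin{proof}
Put $X=e_c+e_f$. A gap has rank two exactly when its side colors agree modulo $\lambda_c$. A chorded gap of rank two is called \emph{singular}. It is colored like a square of Klein type and consists of two triangular holes whose relations differ by $X$. All triangular holes arise in this way. By Lemma~\ref{trivmatch} the singular gaps of $S$ and $S'$ correspond. For each of them let $g_C$ and $g_C'$ be the common apex colors of its triangles, and choose a pair $(\psi_C,\rho_C)$ which matches the fibers, the triangles, and these two vectors.

Suppose first that $S$ is a wheel with two singular gaps. Its square $C$ has torus type, and $(\psi_C,\rho_C)$ extends to an isomorphism of colored wheels. The relations of the four triangles form a coset of $H(C)$, on which the transpositions $(13)$ and $(24)$ generate all translations. Composing with these good pairs we match the triangular holes correctly. We exclude this case from now on.

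\emph{Step 1: the base surface.}
Consider the polygon with the edges $s_j$ and an additional edge of color $g_C$ for each gap $C$ of rank two. The gaps of rank three are corners of it. Gluing eight copies gives a surface $\widetilde\Sigma$. The quotient $\Sigma=\widetilde\Sigma/\la\lambda_c\ra$ is a $2$-dimensional small cover. Let $\alpha\in H^1(\Sigma)$ be the class of this double covering. The small cover over the prism on this polygon, with ceiling and floor colored $\lambda_c$, is the associated circle bundle over $\Sigma$. Its cohomology ring is $H^*(\Sigma)[v_c]/(v_c^2+\alpha v_c)$.

Over the additional edges lie disjoint two-sided curves, with classes $Y_j=e_{s_j}+e_{s_{j+1}}\in H_1(\Sigma)$. If some gap has rank three, these classes are independent and the complement of the curves is connected. Otherwise their only relation is $\sum Y_j=0$, and the complement consists of two spheres with $r$ holes.

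Let $X^\perp\subset H(\widehat S)^*$ be the annihilator of $X$. Let $V_0\subset X^\perp$ consist of the functions with equal values at the two apexes of each singular gap. Then $V_0=H^1(\Sigma)$. By \eqref{loc}, the form $F_{\widehat S}$ agrees on $V_0\oplus\la v_c\ra$ with that of the circle bundle. So it vanishes on $V_0$. Moreover $X^\perp=V_0\oplus\la t_j\ra$, where $t_j$ is the coordinate of one apex in the singular gap $j$. On $X^\perp$ we have $t_j\circ F_{\widehat S}=Y_j^{(2)}$.

\emph{Step 2: $\varphi_S^*V_0'=V_0$.}
The map $\varphi_S^*$ preserves $X^\perp$ and the $t_j$. So $\varphi_S^*V'_0$ is the graph of a map $x\mapsto\sum L_j(x)t_j$ on $V_0$, with $L_j\in H_1(\Sigma)$. If the gap $j$ is a hole $C$ of rank two, the pullback of $\gamma_C$ to $X^\perp$ is $\epsilon_jY_j^{(3)}$ for some $\epsilon_j\in\Z_2$; put $L_j=\epsilon_jY_j$. Restricting \eqref{defect} to the graph gives
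\[
\sum_jL_jY_j^{(2)}=0,
\]
where $j$ runs over the gaps of rank two.

We claim that all $L_j$ vanish. This is clear if the $Y_j$ are independent. Otherwise it suffices to show $L_r=0$. Use a basis containing $Y_1,\dots,Y_{r-1}$. The squarefree part of the equation is $L_r\wedge\Omega=0$, where $\Omega=\sum_{i<j<r}Y_i\wedge Y_j$. If $r\ge5$, then $\Omega$ has rank at least four, so $L_r=0$. If $r=4$, we may assume that the fourth gap is a hole, and $Y_4\wedge\Omega\ne0$ gives $L_4=0$. If $r=3$, we may assume that the first two gaps are holes. Then $L_3(Y_1+Y_2)^{(2)}\in\la Y_1^{(3)},Y_2^{(3)}\ra$, which forces $L_3=0$.

Thus $\varphi_S^*V_0'=V_0$, we have $\gamma_C=0$ for the Klein type, and the right side of \eqref{defect} is a multiple of $(\varphi X)^{(3)}$.

Choose $z'=v_{c'}$ and write $\varphi_S^*z'=z+\sum\kappa_jt_j$ with $z\in v_c+V_0$ and $\kappa_j\in\Z_2$. For $x,y\in V_0$ we have $F_{\widehat S}(x,y,z)=x\cdot y$ and $F_{\widehat S}(x,z,z)=\alpha\cdot x$. Since products of the $t_j$ vanish, the intersection form of $\Sigma'$ pulls back to
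\begin{equation}\label{pull}
x\cdot y+\sum\kappa_jY_j(x)Y_j(y),
\end{equation}
and the homology class dual to $\alpha'$ corresponds to the one dual to $\alpha$.

The extra terms in \eqref{pull} come only from singular gaps, and we remove them by changing the auxiliary polygon. For each singular gap $C=(c,s_j,f,s_{j+1})$ with $\kappa_j=1$, add $\lambda_{s_j}$ to the color $g_C$ of its edge $u$, and redefine $\rho_C$ accordingly. Identify the old and new relation spaces by $e_u\mapsto e_u+e_{s_j}$. This fixes all the $Y_i$. Under this identification the intersection form changes by $Y_j^{(2)}$. Indeed, the difference is supported on $s_j,s_{j+1}$, and its coefficient of $e_{s_j}e_{s_{j+1}}$ is one. By the $2$-dimensional version of \eqref{loc}, the class dual to $\alpha$ changes by a class supported on $s_j,s_{j+1}$, hence by a multiple of $Y_j$. If it does change, add $\lambda_c$ to $g_C$ as well. This leaves $\Sigma$ alone and adds $v_u$, the class dual to $Y_j$, to $\alpha$. None of these changes affects $M_S$. We have now obtained an isometry $H_1(\Sigma)\to H_1(\Sigma')$ which matches the $Y_j$ and the duals of $\alpha$ and $\alpha'$.

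\emph{Step 3: the homeomorphism.}
Lemma~\ref{surface} gives a homeomorphism $\Sigma\to\Sigma'$ matching the curves and the classes $\alpha,\alpha'$. Take annuli around the curves, and discs around the points over those corners which are holes. After an isotopy the homeomorphism maps these to the corresponding annuli and discs. The translations realize all four mapping classes of each annulus and both mapping classes of each disc. So we may assume that on each of them the homeomorphism is induced by $(\psi_C,\rho_C)$ and a translation.

Lift it to $\widetilde\Sigma$, and then to the circle bundles with $c\mapsto c'$ and $f\mapsto f'$. Let $\Sigma_0$ be the complement of the annuli and discs. Over $\partial\Sigma_0$ the lift is given, gap by gap, by $(\psi_C,\rho_C)$, possibly composed with the transposition $(cf)$. That transposition, with $\rho=\mathrm{id}$, is a good pair except for gaps of Klein type, singular or not. Call such a gap \emph{wrong} if the transposition occurs.

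The half-turn of the circle fibers induces $(cf)$ up to a translation. Take two boundary circles belonging to gaps of Klein type in one component of $\Sigma_0$. They bound a pair of pants together with a third curve, over which the bundle is trivial. Apply the half-turn over the pants, and let the angle decrease to zero in a collar of the third curve. This changes exactly the two chosen boundary components.

If $\Sigma_0$ is connected, do this for the two circles of each wrong gap. Otherwise each component has one circle for each gap, and we need the number of wrong gaps to be even. Add the relations $e_{s_j}+e_{s_{j+1}}$ of the gaps of torus type and $e_{s_j}+e_c+e_{s_{j+1}}$ of those of Klein type. The sum is a relation supported on $c$, so it is zero, and likewise in $S'$. Applying $\varphi$ shows that the number of wrong gaps times $\varphi X$ is zero, as needed.

Finally, $M_S$ consists of the part over $\Sigma_0$ and the parts inside the singular gaps. The pairs of the singular gaps extend over the latter. The result is admissible.
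\end{proof}

\subsection{Nontrivial Seifert pieces}

\begin{prop}\label{homN}
A nontrivial Seifert piece has an admissible homeomorphism.
\end{prop}

\begin{proof}
Let $C$ be any cut of Klein type, so that $\lambda_2=\lambda_4$. The two adjacent pieces do not both have the fiber $13$. So one of them is hyperbolic or is a trivial Seifert piece, and $\gamma_C=0$ by Propositions~\ref{homH} and~\ref{homT}.

Put $W=\la\lambda_c,\lambda_f\ra$ and $\lambda_0=\lambda_c+\lambda_f$. A side vertex of color $\lambda_0$ is a \emph{mirror}; it gives a relation $X_s=e_c+e_f+e_s$. The other side vertices are \emph{ordinary}, and their colors lie outside $W$. The gaps of rank two are those between two mirrors, and they are holes of Klein type. So by \eqref{defect}, $\varphi_S$ is dual to an isomorphism between the cohomology rings of the small covers of $\widehat S$ and $\widehat S'$.

\emph{Step 1: invariants.}
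The odd relations with $\beta(h)=[cf]$ are the $X_s$. The even ones are the four-term relations of chorded gaps. Any other chorded gap between ordinary vertices has a three-term relation, which is that of a triangular hole. A mirror $s$ lies on a hole $C$ if and only if $X_s\in H(C)$. So $\varphi$ matches the mirrors, their incidences with holes, and the gaps between ordinary vertices, preserving chords and the number of terms in the relation.

Call the colors of the ordinary vertices and the vectors $g_C$ of the gaps between mirrors the \emph{outer colors}. They form a cyclic sequence of vectors outside $W$. For a mirror $s$ let $\delta_s\in W/\la\lambda_0\ra$ be the sum of the two outer colors next to it. We claim that $\delta_s$ is preserved. In $\widehat S$ exactly two vertices $s^\pm$ are adjacent to all of $c,f,s$. Their colors are these outer colors modulo $\lambda_0$. The equation $\beta(h,X_s)=\beta(X_s)$ in $\widehat S$ says that $h$ is supported on $\{c,f,s,s^+,s^-\}$ and $h_c+h_f=1$. It has a solution exactly when $\delta_s\ne0$. This proves the claim.

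\emph{Step 2: the cyclic order.}
The ordinary vertices divide the cycle of gaps into segments. Each is a single gap or a chain of gaps joined at mirrors. By Step 1 the segments of $S$ and $S'$ correspond, with directions compatible with the $\psi_C$. For ordinary vertices $s\ne t$ we can flip along $(c,s,f,t)$ with the transposition $(st)$, taking $\ell$ with kernel $W$. This reverses a block of segments and preserves the data of Step 1. Such reversals produce every order and direction of the segments. With at most one ordinary vertex none is needed. So we may assume that $S=S'$ as graphs, with the same holes and the same data, and that every $\psi_C$ for a square hole fixes its side vertices.

\emph{Step 3: the colors.}
Change the basis so that $\lambda'_c=\lambda_c$, $\lambda'_f=\lambda_f$, and one outer color is the same for both pieces. The sum of two consecutive outer colors is determined modulo $\lambda_0$ by some $\delta_s$ or by the parity of the relation of a gap. So all outer colors agree modulo $\lambda_0$.

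A \emph{run} is a maximal interval of ordinary vertices joined by gaps with even relations. On a run $\lambda+\lambda'$ is constant, equal to $0$ or $\lambda_0$. In the second case let $\ell$ take the value $1$ on $\lambda_c$, $\lambda_f$ and the colors of the run. It vanishes on the colors of the side vertices $s,t$ just before and after the run. The flip along $(c,s,f,t)$ with the transposition $(cf)$ adds $\lambda_0$ to the colors of the run and changes no other outer color. If the run omits at most one side vertex, apply $(cf)$ and $v\mapsto v+\ell(v)\lambda_0$ to the whole piece instead.

We arrive at $\lambda=\lambda'$ on $S$, with $g_C+g'_C\in\la\lambda_0\ra$ for the square holes of rank two. By Lemma~\ref{good}(2) the pairs of all square holes are good. Each gap contains at most one triangular hole, so these are matched as well. The identity is therefore admissible.
\end{proof}

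\subsection{Tetrahedra and octahedra}

\begin{prop}\label{homO}
Tetrahedra and octahedra have admissible homeomorphisms.
\end{prop}

\begin{proof}
There are no square holes, so we only have to realize the given bijection of triangular holes. Any two tetrahedra are isomorphic as colored graphs up to a change of basis. An octahedron without holes is all of $K$. In that case we use the fact that small covers over the cube with isomorphic mod $2$ cohomology rings are homeomorphic \cite{km,cl}.

Let $123$ be a hole of an octahedron, with colors spanning $W$, and let $\bar i$ be the vertex opposite to $i$. Each $\lambda_{\bar i}$ equals $\lambda_i$ or lies outside $W$.

If the rank is two, $M_S$ consists of two copies of $T^3/\{\pm1\}$ with neighborhoods of the eight singular points removed. The map $C\mapsto X_C$ is an affine embedding of the set $\Z_2^3$ of these points in $H(S)$. So $\varphi$ permutes them by an affine map. This is induced by an element of $\mathrm{GL}(3,\Z)$ and a translation of $T^3$ of order at most two.

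Let the rank be three, and suppose $\lambda_{\bar1}=\lambda_1$. After exchanging the roles of $2$ and $3$ if necessary, $\lambda_{\bar3}\notin W$ and the transposition $(3\bar3)$ fixes the relation of the square $(2,3,\bar2,\bar3)$. The corresponding flip changes the color of $\bar1$ to $\lambda_2+\lambda_{\bar3}\notin W$. So, in both pieces, we may assume that all three $\lambda_{\bar i}$ lie outside $W$. They are distinct. If $y$ is the fourth vector outside $W$, then $\lambda_{\bar i}=y+\lambda_{\tau(i)}$ for a permutation $\tau$ of $\{1,2,3\}$.

The holes are $123$ and the triangles $i\bar j\bar k$ with $\tau(i)=i$. Their number, $1$, $2$ or $4$, determines $\tau$ up to conjugacy, and hence determines the colored octahedron. If there are two holes, say $\tau=(23)$, they are exchanged by the colored symmetry $(2\bar2)(3\bar3)$. If there are four, they correspond to the four planes not containing $y$. The stabilizer of $y$ in $\mathrm{GL}(3,\Z_2)$ acts on the octahedron and induces every permutation of these planes.
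\end{proof}

\section{Proofs of Theorems~\ref{RIGIDITY} and~\ref{GROUP}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{RIGIDITY}]
Suppose that the rings are isomorphic. By Lemma~\ref{sum}(2) the reduced summands of $M$ and $M'$ can be paired so that their rings are isomorphic. Translation by a color reverses the orientation of an orientable small cover. So a connected sum of small covers is determined by its summands, and we may assume that $K$ and $K'$ are reduced. They have the same number $m=\dim V+3$ of vertices. For $m=4$ both manifolds are $\R P^3$, and for $m=5$ both are $\R P^2\times S^1$.

Let $m\ge6$. By Proposition~\ref{tree} the trees of pieces are isomorphic. By Propositions~\ref{homH} and \ref{homT}--\ref{homO} there is an admissible homeomorphism $M_S\to M'_{S'}$ for each piece. For each cut $C$, the two adjacent pieces give homeomorphisms $M_C\to M'_{C'}$ which are isotopic up to a translation. For a square this holds by definition. For a triangle it holds because $M_C$ consists of two projective planes exchanged by a translation, and every homeomorphism of $\R P^2$ is isotopic to the identity.

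Choose a root of the tree and proceed outwards. At each new piece, compose its homeomorphism with a translation of $M'_{S'}$ so that it is isotopic on the connecting cut to the map already constructed. Then change it in a collar so that the two agree. Admissibility is preserved, and in the end we obtain a homeomorphism $M\to M'$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GROUP}]
We have $G/G_2=H$ and $H^2(G/G_2)=\Sym^2V$, and the map $H^2(G)\to H^2(M)$ is injective. By the five-term exact sequence, $I_2$ is the image of the transgression $\operatorname{Hom}(G_2/G_3,\Z_2)\to H^2(G/G_2)$. This depends only on $G/G_3$. So we may identify $V'$ with $V$ in such a way that $I_2'=I_2$.

By Lemma~\ref{sum}(1), $F'$ is a combination of the $F_a$ and the $X_C^{(3)}$. Suppose that some $F_a$ does not occur. If $K_a$ has a missing triangle $C$, then $t_C\circ F'=0$. If it has none, the summand of $V$ dual to $H_a$ annihilates $F'$. Both contradict Poincar\'e duality for $M'$. Hence $F'=F+\sum\epsilon_CX_C^{(3)}$.

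Since $t_Bt_C=0$ and $t_B(X_C)=0$ for all missing triangles $B,C$ of rank two, the map $x\mapsto x+\sum\epsilon_Cx(X_C)t_C$ is an automorphism of $V$. It pulls $F$ back to $F+\sum\epsilon_CX_CQ_C=F'$. So the cohomology rings are isomorphic, and Theorem~\ref{RIGIDITY} applies.
\end{proof}

We end with two questions which this paper leaves open.
\begin{enumerate}
\item[$\bullet$] Is every isomorphism between the mod $2$ cohomology rings of two $3$-dimensional small covers induced by a homeomorphism?
\item[$\bullet$] What is the least dimension in which cohomological rigidity fails for small covers? By Theorem~\ref{RIGIDITY} and the classification of surfaces it is at least four.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{bg} W. Bruns and J. Gubeladze, \emph{Polytopes, Rings, and $K$-Theory}, Springer, 2009.

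\bibitem{bempp} V. M. Buchstaber, N. Yu. Erokhovets, M. Masuda, T. E. Panov and S. Park, \emph{Cohomological rigidity of manifolds defined by $3$-dimensional polytopes}, Russian Math. Surveys \textbf{72} (2017), 199--256.

\bibitem{bp} V. M. Buchstaber and T. E. Panov, \emph{Toric Topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

\bibitem{cl} X. Cao and Z. L\"u, \emph{Cohomological rigidity and the number of homeomorphism types for small covers over prisms}, Topology Appl. \textbf{158} (2011), 813--834.

\bibitem{c} S. Choi, \emph{Symplectic small covers in dimension four}, arXiv:2605.01275.

\bibitem{cms} S. Choi, M. Masuda and D. Y. Suh, \emph{Rigidity problems in toric topology, a survey}, arXiv:1102.1359.

\bibitem{cps} S. Choi, T. Panov and D. Y. Suh, \emph{Toric cohomological rigidity of simple convex polytopes}, J. London Math. Soc. \textbf{82} (2010), 343--360.

\bibitem{dj} M. W. Davis and T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

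\bibitem{e1} N. Yu. Erokhovets, \emph{$B$-rigidity of ideal almost Pogorelov polytopes}, arXiv:2005.07665.

\bibitem{e2} N. Yu. Erokhovets, \emph{Canonical geometrization of orientable $3$-manifolds defined by vector-colourings of $3$-polytopes}, Mat. Sb. \textbf{213} (2022), no. 6, 21--70.

\bibitem{fmw1} F. Fan, J. Ma and X. Wang, \emph{$B$-rigidity of flag $2$-spheres without $4$-belt}, arXiv:1511.03624.

\bibitem{fmw2} F. Fan, J. Ma and X. Wang, \emph{Cohomological rigidity of manifolds with torus actions: I}, arXiv:2004.03362.

\bibitem{ha} D. K. Harrison, \emph{A Grothendieck ring of higher degree forms}, J. Algebra \textbf{35} (1975), 123--138.

\bibitem{km} Y. Kamishima and M. Masuda, \emph{Cohomological rigidity of real Bott manifolds}, Algebr. Geom. Topol. \textbf{9} (2009), 2479--2502.

\bibitem{m} M. Masuda, \emph{Cohomological non-rigidity of generalized real Bott manifolds of height $2$}, arXiv:0809.2215.

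\bibitem{mrss} C. McDiarmid, B. Reed, A. Schrijver and B. Shepherd, \emph{Induced circuits in planar graphs}, J. Combin. Theory Ser. B \textbf{60} (1994), 169--176.

\end{thebibliography}

\end{document}
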